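\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Cy}{\mathcal C}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{The small-mass limit beyond singularities\\ for wave maps with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

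\begin{document}
\maketitle

\begin{abstract}
We prove that the Smoluchowski-Kramers approximation for damped wave maps remains valid after singularities form. The space dimension $d\geq 2$, the compact target manifold and the finite-energy initial data are arbitrary, and the equation may be driven by a Stratonovich noise that rotates the velocity. The constraint is imposed by a penalty, and no relation between its stiffness and the mass is required. Every limit point is a global weak solution of a harmonic map heat flow, whose friction tensor is increased by the noise. If the target is homogeneous, or $d=2$, or there is no noise, the limit is smooth outside a closed set of locally finite $d$-dimensional parabolic Hausdorff measure. For homogeneous targets, the convergence outside this set is strong in the energy norm. The main tool is a version of the monotonicity formula that is stable under $L^1$ perturbations of the stress-energy tensor.
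\end{abstract}

\section{Introduction}

The Smoluchowski-Kramers approximation replaces a damped second order equation by a first order one when the mass $\mu$ is small. For stochastic wave equations it was established by Cerrai and Freidlin \cite{CF}. It has since been extended to state-dependent friction \cite{CXi,CD} and to singular noise in two dimensions \cite{Z}. Brze\'zniak and Cerrai \cite{BC} treated equations whose solutions are constrained to the unit sphere of $L^2$. For the same constraint, Cerrai and Xie \cite{CX1} introduced the noise $\sqrt\mu\,(u\times\partial_tu)\circ\partial_tw$, which rotates the velocity and does no work. They proved, on an interval, that it survives in the limit as an additional friction.

In geometry and in the physics of ordered media the constraint is pointwise: $u(t,x)$ belongs to a manifold $N$. The second order equation is then the damped wave map equation, and the expected limit is the harmonic map heat flow. For $N=S^2$, this limit was proved by Jiang, Luo, Tang and Zarnescu \cite{JLTZ} for regular deterministic solutions, locally in time, and by Cerrai and Xie \cite{CX2} in one space dimension with conservative noise.

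These results concern regimes in which the limit is regular. In dimension $d\geq2$, however, the heat flow develops singularities from smooth data \cite{CG,CDY}. It continues past them as a weak solution that is smooth outside a small set, by the theorem of Chen and Struwe \cite{CS}. To our knowledge, it was not known whether the small-mass limit produces a solution after the first singularity for a general target, nor whether that solution is partially regular, even for spheres and without noise.

\medskip

In the present paper we address both questions. Let $N\subset\R^n$ be a compact manifold and let $F$ be a potential that vanishes exactly on $N$. On the torus $\T^d$ we consider
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle\mu\,\partial_t^2u=\Delta u-\frac1{\e^2}F'(u)-\gamma\,\partial_tu+\sqrt\mu\sum_{i}J_i(x,u)\,\partial_tu\circ\dot\beta_i,\\[10pt]
u(0)=u_0,\qquad\partial_tu(0)=v_0,
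\end{array}\right.
\end{equation}
where $\gamma>0$, the matrices $J_i$ are skew-symmetric and the $\beta_i$ are independent Brownian motions. Letting $\e\to0$ with $\mu$ fixed is the standard construction of global weak wave maps into homogeneous spaces \cite{Sh,Fr,BO}. For general targets and $d\geq3$, the limit $\e\to0$ is not known to be a wave map. We therefore keep both parameters, and let them tend to zero in an arbitrary way.

Our first result is that every limit point of the solutions of \eqref{spde} is almost surely a global weak solution of the deterministic problem
\begin{equation}\label{limit}
u\in N,\qquad\Gamma(x,u)\,\partial_tu-\Delta u\perp T_uN,\qquad u(0)=u_0,
\end{equation}
where
\[\Gamma=\gamma I+\frac12\sum_iJ_i^TJ_i.\]
Our second result is the partial regularity of the limit, with a singular set of the same size as in \cite{CS}. It holds if $N$ is homogeneous, or $d=2$, or there is no noise. For $N=S^2$ and the noise $J_iv=\xi_i(x)\,u\times v$ of \cite{CX1,CX2}, both results apply in every dimension, and \eqref{limit} reads
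\[\Big(\gamma+\frac12\sum_i\xi_i^2\Big)\partial_tu=\Delta u+|\nabla u|^2u.\]

The parabolic theory rests on the Bochner inequality and on Struwe's monotonicity formula \cite{St}. The first has no counterpart for \eqref{spde}. The second is lost at scales below $\sqrt\mu$, where the equation behaves like an undamped wave equation. With noise it is lost at all scales, because energy is dissipated with coefficient $\gamma$, while momentum is dissipated with coefficient $\Gamma$.

We proceed differently. In the fast time $s=t/\sqrt\mu$ the solution is almost static, so that \eqref{spde} can be read as an \emph{elliptic} system in the $d+1$ variables $(s,x)$, with a small error. Its stress-energy tensor is divergence free, up to a lower order term and the divergence of a field that is small in $L^1$. For the stochastic part of this error we use the conservative nature of the noise, through a pathwise finite speed of propagation. An $L^1$ error is too weak for the monotonicity formula to hold at every point. We prove that a weak-type form of its main consequence survives (Theorem \ref{mono}), with no dependence on the number of scales involved. This is why $\e$ and $\mu$ can be unrelated.

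Several ideas come from earlier work. The blow-up analysis of stress-energy measures follows Ambrosio and Soner \cite{AS} and Lin \cite{Lin}, and we use Allard's strong constancy lemma \cite{Al}. The use of Killing fields, Coulomb gauges and Hardy-BMO duality goes back to H\'elein \cite{He}, Evans \cite{Ev} and Bethuel \cite{Be}, and we use the gauge in the form given in \cite{RS,Sc}. Freire, M\"uller and Struwe \cite{FMS} applied such tools in space-time, together with the removal of a set of zero capacity, to prove the weak compactness of wave maps for $d=2$. The replacement of parabolic monotonicity by estimates on time slices follows Moser \cite{Mo1}.

\medskip

The paper is organized as follows. Section \ref{sec2} contains the assumptions and Section \ref{sec3} the main results. In Section \ref{sec4} we derive the conservation laws of \eqref{spde} and estimate the errors in the fast time. Section \ref{sec5} is devoted to the stable monotonicity inequality. In Section \ref{sec6} we study the static problem and give two regularity criteria for \eqref{limit}. The main results are proved in Section \ref{sec7}.

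\section{Notations and assumptions}\label{sec2}

We fix $d\geq2$ and identify functions on $\T^d=\R^d/\mathbb Z^d$ with periodic functions. The norm of $L^p$ is denoted by $|\cdot|_p$, and $B_r(x)$ is an open ball. If $e\geq0$ is a function, we write $e(B)=\int_Be$. The symbols $\nabla$, $\dv$ and $\Delta$ refer to $x\in\T^d$. We set
\[\ell:=d+1,\qquad m:=\ell-2\geq1,\]
and denote by $D$ and $\Div$ the gradient and the divergence in $\R^\ell$. Parabolic cylinders are $\Cy_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$, and $\mathcal P^d$ is the $d$-dimensional Hausdorff measure associated with them.

\begin{Hypothesis}\label{H1}
$N\subset\R^n$ is a smooth compact submanifold without boundary. The function $F\in C^\infty(\R^n)$ is positive outside $N$, equals $\frac12\dist(\cdot,N)^2$ near $N$, and equals $\frac12|y|^2$ for large $|y|$. Moreover, $u_0\in H^1(\T^d;N)$ and $v_0\in L^2(\T^d;\R^n)$.
\end{Hypothesis}

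It follows that $y-F'(y)$ is bounded with all its derivatives, that $\sqrt F$ is Lipschitz, and that $F\geq c\dist(\cdot,N)^2$. We fix a smooth, compactly supported field $P(y)$ of symmetric matrices which, for $y$ near $N$, is the orthogonal projection onto the tangent space at the nearest point of $N$. Near $N$ we have
\begin{equation}\label{geom}
PF'=0,\qquad|F'|^2=2F,\qquad|F''-(I-P)|\leq C\dist(\cdot,N).
\end{equation}

\begin{Hypothesis}\label{H2}
The maps $J_i:\T^d\times\R^n\to\R^{n\times n}$, $i\in\mathbb N$, are skew-symmetric, are supported in a common compact set, and satisfy $\sum_i|J_i|_{C^k}^2<\infty$ for every $k$.
\end{Hypothesis}

These two hypotheses are always in force. The noise of \cite{CX1} is covered after a cutoff away from $S^2$. The next hypothesis is assumed only when we say so.

\begin{Hypothesis}\label{H3}
$N$ is an orbit of a closed subgroup of $O(n)$, and $F$ is invariant under this subgroup.
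\end{Hypothesis}

Every compact homogeneous Riemannian manifold has an isometric embedding of this type \cite{MS}. We denote by $\{A_a\}$ a basis of the Lie algebra of the subgroup. These matrices are skew-symmetric, $A_ay\cdot F'(y)=0$ for all $y$, and the vectors $A_ay$ span $T_yN$ for $y\in N$.

In It\^o form, \eqref{spde} is the system
\begin{equation}\label{ito}
du=v\,dt,\qquad\mu\,dv=\big[\Delta u-\e^{-2}F'(u)-\Gamma(x,u)v\big]dt+\sqrt\mu\sum_iJ_i(x,u)v\,d\beta_i.
\end{equation}
A \emph{solution} is an adapted process $(u,v)$, on some stochastic basis, that has continuous paths in $H^1\times L^2$, starts from $(u_0,v_0)$ and satisfies \eqref{ito} in the sense of distributions. Its energy density is
\[e=\frac\mu2|v|^2+\frac12|\nabla u|^2+\frac1{\e^2}F(u).\]

\begin{Definition}
A \emph{weak solution} of \eqref{limit} is a map $u\in L^\infty(0,\infty;H^1(\T^d;N))$, with $\partial_tu\in L^2$ and $u(0)=u_0$, such that for all $\psi\in C_c^\infty((0,\infty)\times\T^d;\R^n)$
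\begin{equation}\label{weak}
\iint\Gamma(x,u)\partial_tu\cdot P(u)\psi+\nabla u\cdot\nabla(P(u)\psi)=0.
\end{equation}
\end{Definition}

We shall use the following known results.
\begin{itemize}
\item[(R1)] \cite{CLMS} If $V\in L^\infty(\R^\ell)$, $\phi\in H^1(\R^\ell)$, and $h\in L^2(\R^\ell;\R^\ell)$ is divergence free, then
\[\Big|\int V\,h\cdot D\phi\Big|\leq C\,[V]_{BMO}\,|h|_2\,|D\phi|_2.\]
\item[(R2)] \cite{Pr} Let $\nu$ be a Radon measure. At $\nu$-almost every point where $\lim_{r\to0}r^{-m}\nu(B_r(x))$ exists in $(0,\infty)$, the measures $r^{-m}\nu(x+r\,\cdot)$ converge to a multiple of the Hausdorff measure on an $m$-plane.
\item[(R3)] \cite{Al} (see also \cite{DDG}) Let $f_j\geq0$ be bounded in $L^1(\R^m)$ and supported in a fixed ball. If $|\int f_j\dv Y|\leq C|Y|_\infty+o(1)|\nabla Y|_\infty$, uniformly in $Y\in C_c^1(\R^m;\R^m)$, then $\{f_j\}$ is relatively compact in $L^1$.
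\item[(R4)] \cite{Mo2} Let $u\in H^1(B;N)$, with $B\subset\R^d$ a ball, solve $\Delta u-g\perp T_uN$ weakly for some $g\in L^2$. If $\sup r^{2-d}\int_{B_r(x)\cap B}|\nabla u|^2$ is smaller than a constant depending on $d$ and $N$, then $u\in H^2_{\rm loc}(B)$.
\end{itemize}

\section{Main results}\label{sec3}

For $\mu,\e\in(0,1)$, let $u_{\mu,\e}$ be any solution of \eqref{ito}; solutions exist by Proposition \ref{laws}. We regard $\nu_{\mu,\e}:=e\,dt\,dx$ as a random Radon measure on $[0,\infty)\times\T^d$, with the vague topology.

The first result identifies the small-mass limit for every target and in every dimension.

\begin{Theorem}\label{main1}
The laws of $(u_{\mu,\e},\nu_{\mu,\e})$ are tight, the first component being taken in $C([0,\infty);L^2)$. Let $(u,\nu)$ be their limit in law along any sequence $(\mu_k,\e_k)\to(0,0)$. Then, almost surely, $u$ is a weak solution of \eqref{limit}, and
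\begin{equation}\label{ei}
|\nabla u(t)|_2^2+2\gamma\int_0^t|\partial_tu(s)|_2^2\,ds\leq|\nabla u_0|_2^2,\qquad t\geq0.
\end{equation}
\end{Theorem}

The second result describes the regularity of the limit and the quality of the convergence.

\begin{Theorem}\label{main2}
Let $(u,\nu)$ be as in Theorem \ref{main1}, and assume one of the following:
\begin{center}
{\rm(i)} Hypothesis \ref{H3} holds;\qquad{\rm(ii)} $d=2$;\qquad{\rm(iii)} $J_i=0$ for all $i$.
\end{center}
Then, almost surely, there is a relatively closed set $\Sigma\subset(0,\infty)\times\T^d$ outside of which $u$ is smooth, and for every $T>0$
\begin{equation}\label{size}
\mathcal P^d(\Sigma\cap\{t\leq T\})\leq C\,T\,|\nabla u_0|_2^2,\qquad\mathcal H^{d-2}(\Sigma\cap\{t=T\})\leq C\,|\nabla u_0|_2^2.
\end{equation}
In case {\rm(i)}, moreover, $\nu=\frac12|\nabla u|^2\,dt\,dx$ outside $\Sigma$.
\end{Theorem}

\begin{Remark}
The last statement means that, in any almost sure realization of the convergence, $\nabla u_{\mu_k,\e_k}\to\nabla u$ strongly in $L^2_{\rm loc}$ outside $\Sigma$. By a diagonal argument, both theorems also apply to the limit points obtained by letting first $\e\to0$ and then $\mu\to0$. In particular, they give the small-mass limit of the global weak wave maps constructed by penalization.
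\end{Remark}

\begin{Remark}
Weak solutions of the harmonic map heat flow are not unique in general \cite{Co}, and we do not claim that the limit point is unique. We also do not prove partial regularity in the remaining case, where $d\geq3$, the target is not homogeneous and the noise is present.
\end{Remark}

\section{The solutions of system \eqref{ito}}\label{sec4}

\begin{Proposition}\label{laws}
System \eqref{ito} has a solution. Every solution satisfies almost surely, in the sense of distributions,
\begin{gather}
\partial_te+\gamma|v|^2=\dv(v\cdot\nabla u),\label{energy}\\
\mu\,d(v\cdot\partial_ju)=\big[\dv(\partial_ju\cdot\nabla u)-\partial_j(e-\mu|v|^2)-\Gamma v\cdot\partial_ju\big]dt+\sqrt\mu\sum_iJ_iv\cdot\partial_ju\,d\beta_i.\label{momentum}
\end{gather}
Under Hypothesis \ref{H3}, it also satisfies
\begin{equation}\label{noether}
\mu\,d(A_au\cdot v)=\big[\dv(A_au\cdot\nabla u)-A_au\cdot\Gamma v\big]dt+\sqrt\mu\sum_iA_au\cdot J_iv\,d\beta_i.
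\end{equation}
\end{Proposition}

\begin{proof}
Apart from $\Delta u$, all the coefficients in \eqref{ito} are continuous $L^2$-valued processes. We mollify the equation in $x$, apply It\^o's formula, and write the terms that come from $\Delta u$ in divergence form. Every term then converges when the mollification is removed. In \eqref{energy} there is no martingale, since $v\cdot J_iv=0$, and the It\^o correction $\frac12\sum_i|J_iv|^2$ reduces $\Gamma v\cdot v$ to $\gamma|v|^2$.

Existence follows from the usual compactness argument (see e.g.\ \cite{BO}). If $u$ is replaced by a mollification of $u$ inside $J_i$ and $\Gamma$, the coefficients are Lipschitz on bounded subsets of $H^1\times L^2$. Identity \eqref{energy} still holds, so the solutions are global and uniformly bounded. Hence $u$ is tight in $C([0,T];L^2)$, and $v$ is tight among weakly continuous $L^2$-valued paths. The coefficients are continuous in $u$ and linear in $v$, so any limit solves \eqref{ito}. Its paths are continuous in $H^1\times L^2$, because it solves a linear wave equation with $L^2$-valued drift and noise.
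\end{proof}

In particular, with $E_0:=\frac12|\nabla u_0|_2^2+\frac12|v_0|_2^2$, we have
\begin{equation}\label{global}
\int_{\T^d}e(t)+\gamma\int_0^t|v|_2^2=\frac12|\nabla u_0|_2^2+\frac\mu2|v_0|_2^2\leq E_0.
\end{equation}

\subsection{The equation in the fast time}

For a map $u$ defined on a subset of $\R^\ell$, we set
\[e[u]:=\frac12|Du|^2+\frac1{\e^2}F(u),\qquad S[u]:=e[u]\,I-(\partial_\alpha u\cdot\partial_\beta u)_{\alpha,\beta}.\]
Given also $g$ and $q$, with values in $\R^n$ and $(\R^n)^\ell$, we define the residuals
\begin{equation}\label{res}
\begin{gathered}
r_1:=\Div Du-\e^{-2}F'(u)-g,\qquad r_2:=\Div S[u]+g\cdot Du,\\
r_3^a:=\Div\big(A_au\cdot(Du-q)\big)-A_au\cdot g.
\end{gathered}
\end{equation}
The last one is considered only under Hypothesis \ref{H3}. We denote by $|\cdot|_*$ the norm dual to the $C^1$ norm on compactly supported test functions.

Now let $(u,v)$ solve \eqref{ito}. For $t\geq0$ we define, on the window $(0,1)\times\T^d$,
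\[(u^t,v^t)(s,x):=(u,v)(t+\sqrt\mu\,s,x),\qquad g^t:=\Gamma(x,u^t)v^t,\qquad q^t:=(2\partial_su^t,0,\dots,0).\]
Since $\partial_su^t=\sqrt\mu\,v^t$, the function $e[u^t]$ is the energy density $e$ at time $t+\sqrt\mu\,s$. We put $G(t):=|v^t|_2^2$, so that $\int_0^\infty G\leq E_0/\gamma$, and
\[R(t):=\sqrt\mu\,G(t)+|r_1|_{H^{-1}}+|r_2|_*+\sum_a|r_3^a|_{H^{-1}},\]
where the residuals are those of $(u^t,g^t,q^t)$ on the window.

\begin{Lemma}\label{window}
For every $T>0$ we have $\E\int_0^TR(t)\,dt\leq C(1+T)\,\mu^{1/4}$, with $C$ independent of $\mu$ and $\e$.
\end{Lemma}

\begin{proof}
We fix $t$ and drop the superscript. The processes $\tilde\beta_i(s)=\mu^{-1/4}(\beta_i(t+\sqrt\mu s)-\beta_i(t))$ are standard Brownian motions. By \eqref{ito} and \eqref{noether},
\[r_1=\partial_s\Big(2\sqrt\mu\,v-\mu^{1/4}\sum_i\int_0^sJ_iv\,d\tilde\beta_i\Big),\qquad r_3^a=-\mu^{1/4}\,\partial_s\sum_i\int_0^sA_au\cdot J_iv\,d\tilde\beta_i.\]
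By It\^o's isometry, their $H^{-1}$ norms have expectation at most $C\mu^{1/4}(\E G)^{1/2}$. By \eqref{energy} and \eqref{momentum}, the components of $r_2$ are
\[(r_2)_0=-\partial_s|\partial_su|^2+(g-\gamma v)\cdot\partial_su,\qquad(r_2)_j=\partial_j|\partial_su|^2-2\partial_s(\partial_su\cdot\partial_ju)+\mu^{1/4}\,\Xi_j,\]
where $\Xi_j$ is the random distribution on $\R\times\T^d$ given by
\[\langle\Xi_j,X\rangle=\sum_i\int_0^1\Big(\int_{\T^d}X\,J_iv\cdot\partial_ju\,dx\Big)d\tilde\beta_i(s).\]
The terms other than $\Xi_j$ contribute at most $C\sqrt\mu\,(1+G)$ to $|r_2|_*$.

Let $\varrho_r$ be a smooth even mollifier in $\R^\ell$, supported in $B_r$. We sum the identity
\[\varrho_{r/2}*\varrho_{r/2}-\varrho_r*\varrho_r=(\varrho_{r/2}+\varrho_r)*(\varrho_{r/2}-\varrho_r)\]
over dyadic $r\leq1$. Since $|X*(\varrho_{r/2}-\varrho_r)|_\infty\leq Cr|X|_{C^1}$, this gives
\[|\Xi_j|_*\leq C\sum_{r\ \rm dyadic}r\,|\Xi_j*\varrho_r|_1.\]
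Fix $(s_0,x_0)$, and let $I=[s_0-r,s_0+r]\cap[0,1]$ and $s_1=\min I$. Identity \eqref{energy} gives $\partial_se\leq\dv(\partial_su\cdot\nabla u)$, and $|\partial_su\cdot\nabla u|\leq e$. Hence, pathwise,
\[\sup_{s\in I}\int_{B_r(x_0)}e(s)\leq\int_{B_{3r}(x_0)}e(s_1).\]
The Burkholder-Davis-Gundy inequality now yields
\[\E\,|\Xi_j*\varrho_r(s_0,x_0)|\leq Cr^{-\ell}\,\E\Big[\Big(\int_{B_{3r}(x_0)}e(s_1)\Big)^{1/2}\Big(\int_I\int_{B_r(x_0)}|v|^2\Big)^{1/2}\Big].\]
We integrate in $(s_0,x_0)$ and use the Cauchy-Schwarz inequality, to get
\[\E\,|\Xi_j*\varrho_r|_1\leq Cr^{-\ell}(r^dE_0)^{1/2}(r^\ell\,\E G)^{1/2}=Cr^{-1/2}(E_0\,\E G)^{1/2}.\]
Thus the dyadic sum converges, and $\E R(t)\leq C\mu^{1/4}(1+\E G(t))$. It remains to integrate in $t$.
\end{proof}

\section{Energy estimates}\label{sec5}

This section is deterministic. A \emph{stress pair} on a ball of $\R^\ell$ consists of an integrable function $e\geq0$ and a field $M$ of symmetric non-negative matrices with $\tr M\leq2e$. We put $S=eI-M$. We say that the pair has \emph{error at most $\kappa$} if
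\[\Big|\int S:DX\Big|\leq\kappa\,|DX|_\infty\]
for all $C^1$ vector fields $X$ compactly supported in the ball. We also write
\[\Theta(x,\rho):=\rho^{-m}e(B_\rho(x)),\qquad\M_re(x):=\sup_{\rho\leq r}\Theta(x,\rho),\qquad\Pi(B_\rho(x)):=\rho^{-m}e(B_\rho(x))^2.\]

If $\kappa=0$, then $\Theta(x,\cdot)$ is non-decreasing. To see this for $x=0$, take $X=\phi(|y|/\rho)y$ with $\phi\geq0\geq\phi'$. Since $\tr S\geq me$ and $S\leq eI$, we get $\int(m\phi+\phi'|y|/\rho)\,e\leq0$, which says that $\rho^{-m}\int\phi(|y|/\rho)\,e$ is non-decreasing. The same argument applies when $e$ and $M$ are measures. For $\kappa>0$ we have the following substitute.

\begin{Theorem}\label{mono}
If a stress pair on $B_r$ has error at most $\kappa$, then for every $\lambda>0$
\[e\big(B_{r/2}\cap\{\M_{r/4}e>\lambda\}\big)\leq C\Big(\frac{e(B_r)^2}{\lambda\,r^m}+\kappa\Big),\]
where $C$ depends only on $\ell$.
\end{Theorem}

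The proof consists in iterating the next lemma.

\begin{Lemma}\label{step}
There is $\eta_0>0$ with the following property. Consider a stress pair on $B_1$ with $e(B_1)=1$ and error at most $\eta_0$, and any set $\G\subset B_{1/2}$. Then there are countably many balls $B_{r_i}(x_i)$, with $x_i\in\G$ and $r_i\leq1/4$, such that
\begin{enumerate}
\item $\sum_i\Pi(B_{r_i}(x_i))\leq1/2$;
\item if $y\in\G$, $\rho\leq1/4$ and $\Theta(y,\rho)>11^m$, then $y\in B_{r_i/2}(x_i)$ and $\rho\leq r_i/4$ for some $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(e_k,M_k)$ have unit mass and errors tending to zero, and let $\G_k\subset B_{1/2}$. It is enough to construct the balls for large $k$ along a subsequence.

We may assume that $(e_k,M_k)$ converges to a pair of measures $(\nu,M)$, which has zero error. By monotonicity, $\theta(y):=\lim_{\rho\to0}\rho^{-m}\nu(B_\rho(y))$ exists, and $\nu(\bar B_\rho(y))\leq3^m\rho^m$ for $y\in\bar B_{5/8}$ and $\rho\leq1/4$. Hence there are $\rho_k\to0$ such that
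\begin{equation}\label{macro}
\Theta_k(y,\rho)\leq4^m,\qquad y\in\bar B_{5/8},\quad\rho_k\leq\rho\leq1/4.
\end{equation}
Let $Z_k:=B_{5/8}\cap\{\M_{1/4}e_k>5^m\}$. We may assume that $e_k1_{Z_k}$ converges to a measure $\nu'\leq\nu$.

\smallskip
\emph{Step 1. We have $\theta=0$, $\nu'$-almost everywhere.} Otherwise there is a point $x$ at which $\theta(x)>0$, the derivative $a=d\nu'/d\nu$ is positive, and the conclusion of (R2) holds. We rescale around $x$ and take a diagonal sequence. This gives stress pairs $(\tilde e_j,\tilde M_j)$ on $B_4$, with errors tending to zero, and sets $\tilde Z_j$, such that
\[\tilde e_j\rightharpoonup\nu_0:=c\,\mathcal H^m|_{\{z=0\}},\qquad\tilde e_j1_{\tilde Z_j}\rightharpoonup a\nu_0,\qquad\tilde M_j\rightharpoonup M_0.\]
Here $(y,z)\in\R^m\times\R^2$ are orthonormal coordinates and $\nu_0(B_1)\leq3^m$. By \eqref{macro}, we can also arrange that each point of $\tilde Z_j$ is the center of a ball of radius less than $1$ on which the density ratio exceeds $5^m$.

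The limit pair has zero error and is supported in $\{z=0\}$. Testing it with $X=\psi\,(0,z)$, for $\psi\in C_c^\infty(B_4)$, we find that the trace of the $zz$ block of $M_0$ equals $2\nu_0$. As $\tr M_0\leq2\nu_0$, the $yy$ block vanishes. Since $\tilde M_j\geq0$, both the $yy$ block and the $yz$ block of $\tilde M_j$ tend to zero in $L^1_{\rm loc}$.

Fix $\psi\in C_c^\infty(B_4;[0,1])$ equal to $1$ on $B_2$, and let $f_j(y):=\int\psi\,\tilde e_j\,dz$. Testing with $X=\psi\,(Y(y),0)$, we see that the assumption of (R3) holds. Thus $f_j\to c\,\psi(\cdot,0)$ in $L^1(\R^m)$.

If $(y,z)\in\tilde Z_j\cap B_1$, there is $\rho$ such that
\[\rho^{-m}\int_{|y'-y|<\rho}\big(f_j-c\,\psi(\cdot,0)\big)\,dy'>5^m-3^m.\]
By the Hardy-Littlewood maximal inequality, the measure of the set of such $y$ tends to zero. The integral of $f_j$ over this set also tends to zero, because $f_j$ converges in $L^1$. Therefore $\tilde e_j(\tilde Z_j\cap B_1)\to0$, which contradicts $a>0$.

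\smallskip
\emph{Step 2. Construction of the balls.} Let $\delta>0$. By Step 1, we can fix $\bar\rho<1/16$ such that the compact set
\[K:=\{y\in\bar B_{5/8}:\ \nu(\bar B_{3\bar\rho}(y))\geq\delta\bar\rho^m/2\}\]
satisfies $\nu'(K)\leq\delta$.

First consider the points $y\in\G_k$ with $\Theta_k(y,\bar\rho)\leq\delta$. We choose a maximal $\bar\rho/2$-separated subset of them, and take the balls of radius $\bar\rho$ centered there. These balls have bounded overlap, so they contribute at most $C\delta$ to the sum in 1. By \eqref{macro}, property 2 holds for these points as soon as $\rho_k\leq\bar\rho/4$.

Next consider the remaining points $y\in\G_k$ with $\M_{1/4}e_k(y)>11^m$. Let $s_y$ be the largest radius in $(0,1/4]$ with $\Theta_k(y,s_y)\geq11^m$, so that $s_y<\rho_k$. Vitali's lemma gives disjoint balls $B_{s_i}(y_i)$ in this family such that every such $y$ satisfies $|y-y_i|<3s_i$ and $s_y\leq2s_i$ for some $i$. We take the balls $B_{8s_i}(y_i)$, and property 2 follows. By the maximality of $s_i$,
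\[\Pi(B_{8s_i}(y_i))\leq Cs_i^m\leq C\,e_k(B_{s_i}(y_i)).\]
Every $y'\in B_{s_i}(y_i)$ satisfies $\Theta_k(y',2s_i)>5^m$ and $e_k(B_{2\bar\rho}(y'))>\delta\bar\rho^m$. Hence $B_{s_i}(y_i)\subset Z_k\cap K$ for all $i$, if $k$ is large. The second family thus contributes at most $C\,e_k(Z_k\cap K)\leq2C\delta$ for large $k$. We conclude by taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
By scaling, $r=1$. We may assume that $\kappa\leq\eta_0e(B_1)$, since otherwise there is nothing to prove. By the Hahn-Banach theorem, there is a positive measure $\varkappa$ on $B_1$, of mass at most $\kappa$, such that $|\int S:DX|\leq\int|DX|\,d\varkappa$. Let
\[\G:=\{y\in B_{1/2}:\ \varkappa(B_\rho(y))\leq\eta_0\,e(B_\rho(y))\ \text{ for all }\rho\leq1/2\}.\]
By Besicovitch's covering theorem, $e(B_{1/2}\setminus\G)\leq C\kappa/\eta_0$.

Fix $r_0>0$. For a ball $B=B_s(x)\subset B_1$ with $\varkappa(B)\leq\eta_0e(B)$, let $L(B)$ be the set of $y\in\G\cap B_{s/2}(x)$ such that $\Theta(y,\rho)>\lambda$ for some $\rho\in[r_0,s/4]$. We claim that
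\[\lambda\,e(L(B))\leq11^m\,\Pi(B).\]
This is clear if $s<4r_0$, if $e(B)=0$, or if $\lambda\leq11^m\Theta(x,s)$. Otherwise we rescale, normalize and apply Lemma \ref{step} to $\G\cap B_{s/2}(x)$. We get balls $B^i\subset B$, centered in $\G$ and of radius at most $s/4$, with $L(B)\subset\bigcup_iL(B^i)$ and $\sum_i\Pi(B^i)\leq\Pi(B)/2$. The claim follows by induction on the integer part of $\log_4(s/r_0)$. Finally, we take $B=B_1$ and let $r_0\to0$.
\end{proof}

\section{The limiting equation}\label{sec6}

We first study the elliptic problem that appears in the fast time, and then the regularity of the solutions of \eqref{limit}. This section is also deterministic.

\subsection{Almost stationary sequences}

\begin{Definition}
Let $\B\subset\R^\ell$ be a ball and let $\e_k\to0$. A sequence $(u_k,g_k)$ is \emph{almost stationary} on $\B$ if $\int_\B e[u_k]$ is bounded, $u_k\rightharpoonup u$ in $H^1$, $g_k\rightharpoonup g$ in $L^2$, and the residuals \eqref{res} satisfy $|r_1|_{H^{-1}}+|r_2|_*\to0$. Under Hypothesis \ref{H3}, we also require that $|r_3^a|_{H^{-1}}\to0$ for some $q_k\to0$ in $L^2$.
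\end{Definition}

The limit $u$ takes values in $N$. The notion is invariant under the rescaling $u(r\,\cdot)$, $r^2g(r\,\cdot)$, $\e/r$.

We begin by removing the oscillations below the scale $\e_k$. Let $w_k\in H_0^1(\B)$ solve $\Div Dw_k-\e_k^{-2}w_k=g_k+r_1$, and put $U_k:=u_k-w_k$. Testing with $w_k$, we get
\begin{equation}\label{w}
|Dw_k|_2+\e_k^{-1}|w_k|_2\to0.
\end{equation}
Moreover, $U_k-\e_k^2\Div DU_k=u_k-F'(u_k)$, and the right-hand side is bounded. So $U_k$ is the sum of two terms: the convolution of a bounded function with the Bessel kernel at scale $\e_k$, and a solution of the homogeneous equation that is bounded in $L^2$. The second term and its gradient are exponentially small in the interior. Hence, on every compact subset of $\B$ and for large $k$,
\begin{equation}\label{lip}
|U_k|+\e_k|DU_k|\leq C,
\end{equation}
with $C$ depending only on $F$ and $\ell$.

In the rest of this subsection and in the next two, $e_k:=e[U_k]$. By \eqref{w}, both $e_k-e[u_k]$ and $S[U_k]-S[u_k]$ tend to zero in $L^1$. Therefore, on each ball $B\subset\B$ of radius $r$, the stress pair of $U_k$ has error at most
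\begin{equation}\label{err}
C\,r\Big(e_k(B)\int_B|g_k|^2\Big)^{1/2}+o(1).
\end{equation}

\begin{Lemma}\label{clean}
Let $K$ be compact, let $r\leq1$, and denote by $K_a$ the closed $ar$-neighborhood of $K$. Assume that $K_9\subset\B$. For $\lambda>0$ small, put $\tau:=\lambda^{1/(\ell+2)}$ and
\[\G_k:=K_1\cap\{\M_re_k\leq\lambda\},\qquad b_k:=e_k\big(K_2\cap\{\M_{7r}e_k>7^{-m}\lambda\}\big).\]
Then the following hold for large $k$, with $C$ independent of $K$, $r$, $\lambda$ and the sequence.
\begin{enumerate}
\item On $\G_k$ we have $\dist(U_k,N)\leq C\tau$.
\item There is $\chi_k:\R^\ell\to[0,1]$, vanishing on $K_1\setminus\G_k$, with $|1-\chi_k|_{H^1}^2\leq Cb_k/\lambda$ and $e_k(K\cap\{\chi_k<1\})\leq b_k$.
\item There is a Lipschitz map $W_k$ on $K_2$ with $|W_k|\leq C$, $W_k=U_k$ on $\G_k$, $\int_{K\setminus\G_k}|DW_k|^2\leq Cb_k$, and
\[\rho^{-m}\int_{B_\rho(x)}|DW_k|^2\leq C\lambda+C\rho^2r^{-\ell}e_k(\B),\qquad x\in K_1,\quad\rho\leq r/100.\]
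\item We have
\[\int_K\chi_k^2\Big(|(I-P(U_k))DU_k|^2+\e_k^{-2}F(U_k)\Big)\leq C\tau\Big(e_k(\B)+\frac{b_k}\lambda\Big)+o(1).\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We omit the index $k$.

1. Let $x\in\G$ and $a=\dist(U(x),N)$. By \eqref{lip}, $F(U)\geq ca^2$ on $B_{ca\e}(x)\subset B_\e(x)$. Hence $ca^{\ell+2}\leq\Theta(x,\e)\leq\lambda$.

2. By Vitali's lemma, there are disjoint balls $B_{r_i}(x_i)\subset K_2$, with $r_i\leq r$ and $\Theta(x_i,r_i)>\lambda$, such that the balls $B_{5r_i}(x_i)$ cover $K_1\setminus\G$. On $B_{6r_i}(x_i)$ we have $\M_{7r}e>7^{-m}\lambda$. In particular, $\lambda\sum_ir_i^m\leq b$. We let $1-\chi$ be the supremum of standard cutoff functions, equal to $1$ on $B_{5r_i}(x_i)$ and supported in $B_{6r_i}(x_i)$.

3. Let $h(x):=\frac12\min(\dist(x,\G),r/10)$, and let $W(x)$ be the average of $U(x+h(x)y)$ over $y\in B_1$. The maps $x\mapsto x+h(x)y$ are uniformly bi-Lipschitz and send $K\setminus\G$ into $K_1\setminus\G$. This gives the first three properties.

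For the last one, let $a=\dist(x,\G)$ and let $x_0\in\G$ be a nearest point. If $a\leq2\rho$, these maps send $B_\rho(x)$ into $B_{5\rho}(x_0)$, so the left-hand side is at most $C\lambda$. If $2\rho<a<r/10$, then $h$ is comparable to $a$ on $B_\rho(x)$, and there $|DW|^2\leq Ca^{-\ell}e(B_{3a}(x_0))\leq C\lambda a^{-2}$. If $a\geq r/10$, then $|DW|^2\leq Cr^{-\ell}e(\B)$ on $B_\rho(x)$.

4. Let $\psi$ be a smooth cutoff, equal to $1$ on $K$ and supported in $K_1$. We test $r_1$ with $\zeta=\psi^2\chi^2F'(U)$, which is bounded in $H_0^1$ and is $O(\e)$ in $L^2$. By \eqref{w}, we can replace $u$ by $U$, and we get
\[\int DU\cdot D\zeta+\e^{-2}F'(U)\cdot\zeta=o(1).\]
The term containing $D\psi$ tends to zero. By 1, the term containing $D\chi$ is at most $C\tau|D\chi|_2|DU|_2$. By \eqref{geom}, on $\G$ we have $|F'(U)|^2=2F(U)$ and $DU\cdot F''(U)DU\geq|(I-P(U))DU|^2-C\tau|DU|^2$. The estimate follows.
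\end{proof}

\subsection{Weak compactness}

\begin{Proposition}\label{compact}
The limit of an almost stationary sequence satisfies
\[\int Du\cdot D(P(u)\psi)+g\cdot P(u)\psi=0\]
for every compactly supported $\psi\in H^1\cap L^\infty(\B;\R^n)$.
\end{Proposition}

\begin{proof}
We pass to subsequences without further mention.

\smallskip
\emph{Step 1. The gauge.} Let $P_k:=P(U_k)$ and $\Omega_k:=(DP_k)P_k-P_k(DP_k)$. These fields of skew-symmetric matrices are bounded in $L^2$. Let $Q_k$ minimize $\int_\B|DQ-\Omega_kQ|^2$ over $H^1(\B;SO(n))$, and put
\[\omega_k:=Q_k^T(DQ_k-\Omega_kQ_k).\]
Comparison with $Q=I$ shows that $\omega_k$ is bounded in $L^2$ and $Q_k$ is bounded in $H^1$. The variations $Q_k\exp(s\Lambda)$, with $\Lambda\in C^\infty(\bar\B)$ skew-symmetric, give $\int_\B\omega_k:D\Lambda=0$. So the entries of $\omega_k$, extended by zero, are divergence free in $\R^\ell$.

The weak limits satisfy $\omega=Q^T(DQ-\Omega Q)$, where $\Omega$ is defined from $P(u)$ in the same way. We shall prove that
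\begin{equation}\label{gauged}
\int\mathcal I=0,\qquad\text{where}\quad\mathcal I:=Du\cdot Q(D\psi+\omega\psi)+g\cdot P(u)Q\psi.
\end{equation}
Replacing $\psi$ by $Q^T\psi$ turns the first term into $Du\cdot(D\psi-\Omega\psi)$. This equals $Du\cdot D(P(u)\psi)$, because $P(u)Du=Du$ and $P(DP)P=0$. Hence \eqref{gauged} implies the proposition.

\smallskip
\emph{Step 2. The cutoffs.} Fix small $\lambda,\delta>0$. Let $e_k\rightharpoonup\nu$, and let $Z$ be the set where $\limsup_{\rho\to0}\rho^{-m}\nu(B_\rho(x))>0$. It has $\sigma$-finite $\mathcal H^{\ell-2}$ measure, and therefore zero $H^1$ capacity. We choose a compact set $Z'\subset Z$ with $\nu(Z\setminus Z')\leq\lambda\delta^2$, and a smooth function $\chi^0:\R^\ell\to[0,1]$ that vanishes near $Z'$ and satisfies $|1-\chi^0|_{H^1}\leq\delta$.

We apply Lemma \ref{clean} to $K=\operatorname{supp}(\chi^0\psi)$, with $r$ small. To estimate $b_k$, we cover $K_2$ by balls of radius $14r$, centered in $K_2$, whose doubles have bounded overlap. We apply Theorem \ref{mono} and \eqref{err} on each double, and use the trivial bound when it is better. This gives
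\[\limsup_kb_k\leq C\int_{\B\setminus Z'}\min\Big(1,\frac{\nu(B_{60r}(y))}{\lambda r^m}\Big)d\nu(y)+Cr.\]
As $r\to0$, the integrand tends to zero outside $Z$. So we can fix $r$ such that $\limsup_kb_k\leq C\lambda\delta^2$. Then $|1-\chi_k|_{H^1}\leq C\delta$ for large $k$.

Let $\chi$ and $W$ be the weak limits of $\chi_k$ and $W_k$. Since $\chi_k(W_k-U_k)=0$ on $K$, we have $W=u$, and hence $DW=Du$, almost everywhere on $K\cap\{\chi>0\}$.

\smallskip
\emph{Step 3. Passage to the limit.} In this step, constants may depend on $\psi$ and on the sequence, but not on $\lambda$ or $\delta$. Put $\phi_k:=\chi_k^2\chi^0\psi$ and $\xi_k:=Q_k\phi_k$. We test $r_1$ with $P_k\xi_k$, which is bounded in $H_0^1\cap L^\infty$ and vanishes outside $\G_k$. On $\G_k$, Taylor's formula and \eqref{geom} give
\[|P_kF'(u_k)|\leq C\big(\dist(U_k,N)\,|w_k|+|w_k|^2\big).\]
By \eqref{w}, the right-hand side is $o(\e_k^2)$ in $L^1$. Consequently,
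\[\int DU_k\cdot D(P_k\xi_k)+g_k\cdot P_k\xi_k=o(1).\]
Next, $DU_k\cdot D(P_k\xi_k)$ differs from $DU_k\cdot(D\xi_k-\Omega_k\xi_k)$ by at most
\[C\,|(I-P_k)DU_k|\,\big(|D\xi_k|+|DU_k||\xi_k|\big).\]
The last factor is $\chi_k$ times a function that is bounded in $L^2$. By part 4 of Lemma \ref{clean}, we obtain
\begin{equation}\label{approx}
\limsup_k\Big|\int DU_k\cdot Q_k(D\phi_k+\omega_k\phi_k)+g_k\cdot P_kQ_k\phi_k\Big|\leq C\sqrt\tau.
\end{equation}
The terms in which $D$ falls on $\chi_k$ or $\chi^0$ are $O(\delta)$. The term with $D\psi$ and the term with $g_k$ converge, being products of a weakly and a strongly convergent sequence in $L^2$.

In the term with $\omega_k$ we can replace $DU_k$ by $DW_k=DW+DV_k$. Here $V_k$ is $W_k-W$ multiplied by a fixed smooth cutoff, equal to $1$ near $K$ and supported in $K_{1/2}$. The part with $DW$ converges to $\int\chi^2\chi^0Du\cdot Q\omega\psi$.

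By part 3 of Lemma \ref{clean} and Poincar\'e's inequality, the mean oscillation of $V_k$ is at most $C\sqrt\lambda$ on all balls whose radius is below a threshold independent of $k$. On larger balls it tends to zero uniformly, because $V_k\to0$ in $L^2$. We integrate by parts and use (R1), to get
\[\Big|\int DV_k\cdot Q_k\omega_k\phi_k\Big|=\Big|\sum_{i,j,l}\int V_k^i\;\omega_k^{jl}\cdot D(Q_k^{ij}\phi_k^l)\Big|\leq C\sqrt\lambda\]
for large $k$. Therefore \eqref{approx} gives $|\int\chi^2\chi^0\,\mathcal I|\leq C(\delta+\sqrt\tau)$. Now $|1-\chi^2\chi^0|_2\leq C\delta$, and $\mathcal I\in L^1$ does not depend on $\lambda$ or $\delta$. Letting $\delta\to0$ and $\lambda\to0$, we obtain \eqref{gauged}.
\end{proof}

\subsection{Homogeneous targets}

\begin{Proposition}\label{hybrid}
Assume Hypothesis \ref{H3}. For every $\delta>0$ there are $\eta_\delta,C_\delta>0$ with the following property. Let $(u_k,g_k)$ be almost stationary on $B_8$, and put $E:=\limsup_ke_k(B_8)$ and $G:=\limsup_k\int_{B_8}|g_k|^2$. If $E\leq\eta_\delta$, then
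\[\limsup_ke_k(B_1)\leq\delta E+C_\delta G+\min\Big\{\frac12\int_{B_1}|Du|^2,\ C\inf_{y\in\R^n}\int_{B_8}|u-y|^2\Big\},\]
where $C$ does not depend on $\delta$.
\end{Proposition}

\begin{proof}
We may assume that $e_k(B_1)$ converges. We apply Lemma \ref{clean} with $K=\bar B_3$ and $r=1/4$, and assume that $E\leq\lambda^3$. Let us call a sequence of numbers \emph{small} if its upper limit is at most $C(\tau E+\lambda^{-3}G)$, with $C$ independent of $\lambda$. By Theorem \ref{mono} and \eqref{err},
\[\limsup_kb_k\leq C\big(E^2/\lambda+\sqrt{EG}\big),\]
so that $b_k/\lambda$ is small.

Since the vectors $A_ay$ span $T_yN$, there are $Y_a\in C_c^\infty(\R^n;\R^n)$ such that $P(y)\xi=\sum_a(A_ay\cdot\xi)Y_a(y)$ for all $y\in N$ and $\xi\in\R^n$. Put $j_k^a:=A_aU_k\cdot DU_k$. By parts 1, 2 and 4 of Lemma \ref{clean},
\begin{equation}\label{frame}
\int_{B_1}\Big|DU_k-\sum_aY_a(U_k)\,j_k^a\Big|^2+\e_k^{-2}F(U_k)\qquad\text{is small.}
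\end{equation}
We now show that each $j_k^a$ is close to the gradient of a harmonic function. We omit the indices $a$ and $k$.

\smallskip
\emph{Step 1. The divergence.} Let $\zeta$ be Lipschitz and vanish outside $B_2$. We test $r_3^a$ with $\zeta$ and write $u_k=U+w$. By \eqref{w} and \eqref{lip},
\begin{equation}\label{divj}
\Big|\int j\cdot D\zeta\Big|\leq(C\sqrt G+o(1))\,|D\zeta|_2+o(\e)\,|D\zeta|_\infty.
\end{equation}
Now let $\zeta\in H_0^1(B_2)$ solve $\Div D\zeta=\Div j$. Since $|j|\leq C/\e$ and $j$ is bounded in $L^2$, the Calder\'on-Zygmund inequality gives $|D\zeta|_4^4\leq C\e^{-2}$. Let $\zeta_L$ be the Lipschitz truncation of $\zeta$ at level $L/\e$ (see \cite{AF}). It vanishes on $\partial B_2$ and satisfies
\[|D\zeta_L|_\infty\leq CL/\e,\qquad|D(\zeta-\zeta_L)|_2^2\leq C(\e/L)^2|D\zeta|_4^4\leq CL^{-2}.\]
We have $|D\zeta|_2^2=\int j\cdot D\zeta$. We apply \eqref{divj} to $\zeta_L$, and let first $k\to\infty$ and then $L\to\infty$. This gives
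\begin{equation}\label{divj2}
\limsup_k|\Div j|_{H^{-1}(B_2)}^2\leq CG.
\end{equation}

\smallskip
\emph{Step 2. The curl.} Let $\bar\jmath:=AW\cdot DW$, so that $\int_{B_3}|j-\bar\jmath|^2\leq Cb_k$. Let $\bar W$ be the mean of $W$ on $B_3$, and let $V:=\psi\,(W-\bar W)$, where $\psi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. By part 3 of Lemma \ref{clean}, and by the Poincar\'e and John-Nirenberg inequalities,
\[[V]_{BMO}\leq C\sqrt\lambda,\qquad|DV|_2^2\leq Ce_k(B_8).\]
We take the orthogonal decomposition $AV\cdot DV=D\varphi+h$ in $L^2(\R^\ell)$, with $h$ divergence free. By (R1),
\[|h|_2^2=\int(AV\cdot DV)\cdot h\leq C\sqrt\lambda\,|DV|_2\,|h|_2,\]
so $|h|_2^2$ is small. Hence $|D\varphi|_{L^1(B_2)}^2\leq C|V|_2^2|DV|_2^2+C|h|_2^2$ is small as well.

On $B_2$ we have $\bar\jmath=Df+h$, with $f:=A\bar W\cdot V+\varphi$. Let $H$ be the harmonic function on $B_2$ with $f-H\in H_0^1(B_2)$. Since $\Div Df=\Div\bar\jmath$, estimate \eqref{divj2} shows that $\int_{B_2}|D(f-H)|^2$ is small. Thus $\int_{B_2}|j-DH|^2$ is small. The interior estimate for harmonic functions and Poincar\'e's inequality give
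\[\int_{B_{3/2}}|DH|^2\leq C\inf_{c\in\R}|H-c|_{L^1(B_2)}^2\leq C|V|_2^2+\text{small}\leq C\inf_y\int_{B_3}|u-y|^2+\text{small}.\]

\smallskip
\emph{Step 3. Conclusion.} By Step 2, \eqref{frame} remains true with $DH_k^a$ in place of $j_k^a$. This gives the bound involving $\int|u-y|^2$, up to a small term. Moreover, $\sum_aY_a(U_k)DH_k^a$ converges strongly in $L^2(B_1)$ along a subsequence. Hence $\int_{B_1}|DU_k-Du|^2+\e_k^{-2}F(U_k)$ is small along it, which gives the bound involving $\frac12\int|Du|^2$. We conclude by choosing $\lambda$ so that $C\tau\leq\delta$.
\end{proof}

\subsection{Two regularity criteria}

Let $u$ be a weak solution of \eqref{limit}. On an open set $\mathcal O\subset(0,\infty)\times\T^d$, consider two measures
\[\nu=\nu_t\,dt\geq\tfrac12|\nabla u|^2\,dt\,dx,\qquad\sigma\geq|\partial_tu|^2\,dt\,dx,\]
and put $\En(z,r):=r^{-d}\nu(\Cy_r(z))$. We introduce two conditions, which are required for $r<1/40$ and for sets compactly contained in $\mathcal O$. The first is that, for $z=(t_0,x_0)$,
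\begin{equation}\label{LE}
\sup_{|t-t_0|<r^2/4}\nu_t(B_{r/2}(x_0))+\sigma(\Cy_{r/2}(z))\leq C_0\,r^{d-2}\En(z,r).
\end{equation}
The second concerns concentric balls and an interval $I$ on which $r^{2-d}\nu_t(B_{20r})\leq\eta_1$. It reads
\begin{equation}\label{H}
\nu(I\times B_r)\leq\delta_0\,\nu(I\times B_{20r})+C_1r^2\sigma(\bar I\times B_{20r})+\frac{C_0}{r^2}\int_I\inf_y\int_{B_{20r}}|u-y|^2.
\end{equation}

\begin{Lemma}\label{decay}
For every $C_0$ there is $\delta_0>0$, and then for every $C_1$ and $\eta_1$ there are $\eta_*,r_*>0$, with the following property. Assume \eqref{LE} and \eqref{H}. If $r\leq r_*$, $\Cy_r(z)\Subset\mathcal O$ and $\En(z,r)\leq\eta_*$, then $\En(z',\rho)\leq C(\rho/r)^{3/2}$ for $z'\in\Cy_{r/2}(z)$ and $\rho\leq r/2$, and $u$ is smooth near $z$.
\end{Lemma}

\begin{proof}
We claim that $\En(z,\theta r)\leq\theta^{3/2}\En(z,r)$, for a suitable $\theta\leq1/8$, whenever $r$ and $\En(z,r)$ are small enough. Consider a sequence of configurations with $r_j\to0$ and $0<\En_j\to0$, rescaled to $\Cy_1$.

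By \eqref{LE}, the maps $h_j:=(u_j-\bar u_j)/\sqrt{\En_j}$ are bounded in $H^1(\Cy_{1/2})$, where $\bar u_j$ is the mean. Along a subsequence, $h_j\to h$ in $L^2$, $u_j\to p\in N$, and the centers converge to some $x_*\in\T^d$. The quadratic term in \eqref{weak} is $O(\En_j)$. Hence the derivatives of $h$ belong to $T_pN$ and
\[P(p)\Gamma(x_*,p)\,\partial_th=\Delta h.\]
The matrix $P(p)\Gamma(x_*,p)$ is symmetric and positive on $T_pN$, so this system decouples into heat equations. Thus $|\nabla h|\leq C$ on $\Cy_{1/4}$.

We cover $B_\theta$ by balls of radius $\rho\leq\theta/20$, centered in $B_\theta$, whose dilates by $20$ have bounded overlap. By \eqref{LE}, for large $j$ we can apply \eqref{H} on each of them, with $I=(-\theta^2,\theta^2)$. Summing, we get
\[\limsup_j\frac{\theta^{-d}\nu_j(\Cy_\theta)}{\En_j}\leq C\big(\theta^{-d}\delta_0+\theta^{-d}C_1\rho^2+\theta^2\big),\]
where $C$ depends on $C_0$, but not on $\delta_0$ or $C_1$. We choose $\theta$, then $\delta_0$, and then $\rho$, so that the right-hand side is less than $\theta^{3/2}$. This proves the claim, and the decay follows by iteration.

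By \eqref{LE}, Poincar\'e's inequality and Campanato's criterion, $u$ is H\"older continuous near $z$. With $\tilde\Gamma:=P\Gamma P+I-P$, it solves a uniformly parabolic system
\[\partial_tu-\dv\big(\tilde\Gamma^{-1}(x,u)\nabla u\big)=f(x,u,\nabla u),\qquad|f|\leq C(1+|\nabla u|^2),\]
with smooth coefficients. H\"older continuous weak solutions of such systems have a H\"older continuous gradient \cite{GS}. Smoothness then follows from the Schauder estimates.
\end{proof}

\begin{Lemma}\label{morrey}
There is $\eta_2>0$ such that $u$ is smooth near $z$, provided that $\rho^{2-d}\int_{B_\rho(x)}|\nabla u(t)|^2\leq\eta_2$ for all $(t,x)$ in a neighborhood of $z$ and all $\rho$ below some $\rho_0>0$.
\end{Lemma}

\begin{proof}
By (R4), $u(t)\in H^2_{\rm loc}$ for almost every $t$. We apply the inequality $|\nabla f|_4^2\leq C[f]_{BMO}|\nabla^2f|_2$ (see \cite{AdF}) to $u(t)$ minus its mean, multiplied by a cutoff. On all small balls this gives
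\[\int_{B_\rho}|\nabla u|^4\leq C\eta_2\int_{B_{2\rho}}\big(|\nabla^2u|^2+\rho^{-2}|\nabla u|^2\big).\]
We also have $|\Delta u|\leq C(|\partial_tu|+|\nabla u|^2)$. For $\eta_2$ small, the interior $H^2$ estimate and the standard absorption lemma \cite[Section 2.8]{Si} yield
\[\int_{B_\rho}|\nabla^2u|^2\leq C\int_{B_{2\rho}}\big(|\partial_tu|^2+\rho^{-2}|\nabla u|^2\big).\]
In particular, $\nabla^2u$ is square integrable near $z$. So we can test the equation with $\phi^2\partial_tu$, for a cutoff $\phi$, and \eqref{LE} holds for $\nu=\frac12|\nabla u|^2dt\,dx$ and $\sigma=|\partial_tu|^2dt\,dx$.

The same two estimates give
\[\rho^2\int_{B_{2\rho}}|\Delta u|^2\leq C\int_{B_{8\rho}}\big(\rho^2|\partial_tu|^2+\eta_2|\nabla u|^2\big).\]
By Caccioppoli's inequality, \eqref{H} holds with $C\eta_2$ in place of $\delta_0$, with $\eta_1=1$, and with $C_0$ and $C_1$ independent of $\eta_2$. Since $\En\leq\eta_2$, Lemma \ref{decay} applies if $\eta_2$ is small.
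\end{proof}

\section{Proof of the validity of the small-mass limit}\label{sec7}

\subsection{Tightness}

By \eqref{global}, the paths $u_{\mu,\e}$ are uniformly bounded in $H^1$ and uniformly $\frac12$-H\"older continuous in $L^2$. Moreover, $\nu_{\mu,\e}([0,T]\times\T^d)\leq TE_0$. So the pairs $(u_{\mu,\e},\nu_{\mu,\e})$ lie in a fixed compact set, and their laws are tight.

Let $(u,\nu)$ be the limit in law along $(\mu_k,\e_k)\to(0,0)$. From now on, $u_k$, $v_k$, $e_k$, $G_k$ and $R_k$ denote the quantities of Section \ref{sec4} for these parameters. They are all measurable functions of the path $u_k$. By Skorokhod's theorem, we may assume that the convergence is almost sure. By Lemma \ref{window}, after passing to a subsequence we have almost surely
\begin{equation}\label{good}
R_k(t)\to0\qquad\text{for almost every }t.
\end{equation}

We fix a sample point at which these convergences and \eqref{energy} hold. The rest of the argument is deterministic. We have $v_k\rightharpoonup\partial_tu$ in $L^2$, and \eqref{ei} follows from \eqref{global}.

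Let $t$ be as in \eqref{good}. Then $(u_k^t,g_k^t)$ is almost stationary on any ball of the window, along any subsequence for which $g_k^t$ converges weakly in $L^2$ of that ball. The limit of $u_k^t$ is the static map $(s,x)\mapsto u(t,x)$.

\subsection{Proof of Theorem \ref{main1}}

Let $\psi$ be a test function as in \eqref{weak}, supported in $\{t\leq T\}$, and let $\vartheta\in C_c^\infty(0,1)$ have integral one. Put $\zeta(t):=P(u(t))\psi(t)$ and
\[L_k(t):=\int_{\T^d}\nabla u(t)\cdot\nabla\zeta(t)+\int_0^1\vartheta(s)\int_{\T^d}g_k^t(s)\cdot\zeta(t)\,dx\,ds.\]
By Proposition \ref{compact} and a partition of unity, $L_k(t)1_{\{G_k(t)\leq\Lambda\}}\to0$ for every $\Lambda>0$ and almost every $t$. Moreover, $|L_k|\leq C(1+G_k^{1/2})$ and $\int_0^\infty G_k\leq E_0/\gamma$. By dominated convergence, for $\Lambda\geq1$,
\[\limsup_k\int_0^T|L_k|\leq C\Lambda^{-1/2},\]
and so $\int_0^TL_k\to0$.

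On the other hand, $\Gamma(x,u_k)v_k\rightharpoonup\Gamma(x,u)\partial_tu$ in $L^2$, and the time shifts $\sqrt{\mu_k}\,s$ tend to zero. Hence $\int_0^TL_k$ converges to the left-hand side of \eqref{weak}, which therefore vanishes.\qed

\subsection{Proof of Theorem \ref{main2}}

By \eqref{energy}, for every $\phi\in C^1(\T^d)$ the functions $t\mapsto\int\phi\,e_k(t)$ have locally bounded variation, uniformly in $k$. By Helly's theorem, along a further subsequence $e_k(t)\rightharpoonup\nu_t$ for every $t$, and $\nu=\nu_t\,dt$. We may also assume that $|v_k|^2dt\,dx\rightharpoonup\sigma$. By lower semicontinuity,
\[\nu_t':=\nu_t-\tfrac12|\nabla u(t)|^2dx\geq0,\qquad\sigma\geq|\partial_tu|^2dt\,dx.\]
Testing \eqref{energy} with the square of a cutoff function gives \eqref{LE}.

We shall show that there are $\eta,r_*>0$ such that, if $z=(t_0,x_0)$ and
\begin{equation}\label{small}
\En(z,r)\leq\eta\qquad\text{for some }r<\min(r_*,\sqrt{t_0}),
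\end{equation}
then $u$ is smooth near $z$ and, in case (i), $\nu_t'\,dt$ vanishes near $z$.

\smallskip
\emph{Case} (i). By \eqref{energy}, the variation of $\int\phi\,e_k$ on $[t,t+\sqrt{\mu_k}]$ is at most $C_\phi\sqrt{\mu_k}\,(1+G_k(t))$. Hence $e[u_k^t]\rightharpoonup ds\otimes\nu_t$ for every $t$ as in \eqref{good}. For $x\in\T^d$ and $\rho<1/40$, let
\[\bar G(t):=\liminf_k\frac1{32\rho}\int_{|s-1/2|<16\rho}\int_{B_{16\rho}(x)}|v_k^t|^2.\]
By Fatou's lemma, $\int_I\bar G\leq\sigma(\bar I\times B_{20\rho}(x))$ for every bounded interval $I$.

We rescale the ball of $\R^\ell$ with center $(1/2,x)$ and radius $16\rho$ to $B_8$, and apply Proposition \ref{hybrid} along a subsequence that realizes $\bar G(t)$. After renaming the constants, we find that, for almost every $t$ with $\rho^{2-d}\nu_t(B_{20\rho})\leq\eta_\delta$,
\begin{align}
\nu_t(B_\rho)&\leq\delta\,\nu_t(B_{20\rho})+C_\delta\rho^2\bar G(t)+C\rho^{-2}\inf_y\int_{B_{20\rho}}|u(t)-y|^2,\label{slice1}\\
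\nu_t'(B_\rho)&\leq\delta\,\nu_t(B_{20\rho})+C_\delta\rho^2\bar G(t).\label{slice2}
\end{align}
Here the balls are centered at $x$, and $C$ does not depend on $\delta$. Integrating \eqref{slice1} in time, with $\delta=\delta_0$, gives \eqref{H}. By Lemma \ref{decay}, \eqref{small} implies that $u$ is smooth near $z$.

The same lemma and \eqref{LE} show that $\rho^{2-d}\nu_t(B_{20\rho}(x))\to0$ as $\rho\to0$, uniformly for $(t,x)\in\Cy_{r/4}(z)$. So, for any $\delta$, we can sum \eqref{slice2} over a covering by balls of small radius $\rho$ and integrate in time. The mass of $\nu_t'\,dt$ on $\Cy_{r/4}(z)$ is thus at most
\[C\delta\,\nu(\Cy_r(z))+C\,C_\delta\,\rho^2\sigma(\Cy_r(z)).\]
Letting $\rho\to0$ and then $\delta\to0$, we see that it is zero.

\smallskip
\emph{Case} (ii). When $d=2$, \eqref{LE} and \eqref{small} give $\int_{B_{r/2}(x_0)}|\nabla u(t)|^2\leq C\eta$ for $t$ near $t_0$. Lemma \ref{morrey} applies.

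\smallskip
\emph{Case} (iii). Without noise, Struwe's monotonicity formula \cite{St} is recovered in the limit. Let $(t_1,x_1)\in\Cy_{r/4}(z)$, let $\phi\in C_c^\infty(B_{r/2}(x_0))$ be a standard cutoff equal to $1$ on $B_{3r/8}(x_0)$, and put
\[\Psi(t,x):=\phi(x)^2\,(t_1-t)^{1-d/2}\exp\Big(-\frac{\gamma|x-x_1|^2}{4(t_1-t)}\Big),\qquad t<t_1.\]
Let $M_k:=(\partial_iu_k\cdot\partial_ju_k)_{i,j}$. Testing \eqref{momentum} with $\nabla\Psi$, we get
\[\gamma\int(v_k\cdot\nabla u_k)\cdot\nabla\Psi=\int e_k\Delta\Psi-M_k:\nabla^2\Psi+o(1),\]
where $o(1)$ denotes a term whose integral over any compact subinterval of $[0,t_1)$ tends to zero. We add this identity, divided by $\gamma$, to \eqref{energy} tested with $\Psi$, and complete the square in $v_k$. This gives
\[\frac d{dt}\int\Psi e_k\leq\int\Big(\partial_t\Psi+\frac{\Delta\Psi}\gamma\Big)e_k+\frac1\gamma\Big(\frac{\nabla\Psi\otimes\nabla\Psi}\Psi-\nabla^2\Psi\Big):M_k+o(1).\]
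On $B_{3r/8}(x_0)$ the integrand equals $\Psi\,(t_1-t)^{-1}(\frac12\tr M_k-e_k)\leq0$. Elsewhere it is at most $Cr^{-d}e_k1_{B_{r/2}(x_0)}$. We integrate from $t_0-r^2/5$ to $t_1-\rho^2$, with $\rho\leq r/8$, and let $k\to\infty$. By \eqref{LE} and \eqref{small},
\[\rho^{2-d}\nu_{t_1-\rho^2}(B_\rho(x_1))\leq C\eta,\]
and Lemma \ref{morrey} applies again.

\smallskip
\emph{The singular set.} Let $\Sigma$ be the complement of the largest open set on which $u$ is smooth and, in case (i), $\nu=\frac12|\nabla u|^2dt\,dx$. We have shown that every $z=(t_0,x_0)\in\Sigma$ satisfies
\[\nu(\Cy_r(z))>\eta\,r^d\qquad\text{for all }r<\min(r_*,\sqrt{t_0}).\]
By \eqref{global}, $\nu_t(\T^d)\leq\frac12|\nabla u_0|_2^2$. Vitali's covering lemma now gives the first bound in \eqref{size}. Moreover, for small $r$, a $2r$-separated subset of $\Sigma\cap\{t=T\}$ has at most $\eta^{-1}r^{2-d}|\nabla u_0|_2^2$ points. This gives the second bound, and the proof is complete.\qed

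\end{document}
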